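# Cubic test sets and linear-query learning of tree printers by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer, Hamza and Kunčak proved that a single-state sequential tree-to-string transducer can be learned in polynomial time from linearly many queries. Their proof rests on the theorem that context-free languages have test sets of cubic size. We give short, self-contained proofs of both theorems, with slightly better constants. For test sets, we let words act on an affine plane. The exponent 3 is then the length of the chain plane ⊃ line ⊃ point ⊃ ∅. For learning, we show that the queries about a symbol of arity $k$ give linearly independent vectors in $\mathbb Q^{2k+1}$. We use neither Plandowski's lemma nor any result on free groups or combinatorics on words.

## 1. Results and background

### Test sets

A *test set* for a language $L\subseteq\Sigma^*$ is a subset $T\subseteq L$ such that any two morphisms $f,g:\Sigma^*\to\Gamma^*$ that agree on $T$ agree on $L$.

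The size $|G|$ of a context-free grammar is the sum of $1+|\alpha|$ over its rules $A\to\alpha$. Let $n(G)$ be the sum of $\max(1,k)$ over the rules, where $k$ counts the occurrences of nonterminals in $\alpha$. Then $n(G)\le |G|$. For a linear grammar, $n(G)$ is the number of rules.

**Theorem 1.** *The language of any context-free grammar $G$ has a test set of at most $n(G)^3$ words.*

### Learning

A *transducer* $\tau$ (a 1STS in [6]) assigns to each tree symbol $a$ of arity $k$ a tuple $(u_0,\dots,u_k)$ of words over a nonempty finite alphabet $\Gamma$. It prints trees by the rule
$$\tau(a(t_1,\dots,t_k))=u_0\,\tau(t_1)\,u_1\cdots\tau(t_k)\,u_k .$$

A *domain* $D$ is the set of trees accepted by a nondeterministic top-down tree automaton with state set $Q$. Its size $|D|$ is the sum of $1+k$ over the transitions $q\to a(q_1,\dots,q_k)$. We ignore symbols that occur in no transition. A *tree test set* for $D$ is a subset $T\subseteq D$ such that transducers that agree on $T$ agree on $D$.

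The learner knows $D$ and may ask an oracle for $\tau(t)$, where $t\in D$. The main algorithm of [6], Algorithm 3 there, is as follows.

> **Learner.** Take a finite tree test set $T$ that is closed under subtrees. Process its trees, children before parents, and record an output for each.
>
> Call a tuple $(u_0,\dots,u_k)$ *consistent for $a$* if, for every processed tree with root $a$, it produces the recorded output from the recorded outputs of the children.
>
> To process $t=a(t_1,\dots,t_k)$, let $x_i$ be the output recorded for $t_i$. If $u_0x_1u_1\cdots x_ku_k$ is the same word for all consistent tuples, record that word. Otherwise ask the oracle and record $\tau(t)$.
>
> At the end, return a consistent tuple for each symbol.

**Theorem 2.** *Let $D$ be a domain all of whose states are initial.*

*(a) A tree test set for $D$ that is closed under subtrees and has at most $|D|^3$ trees can be computed in time polynomial in $|D|$, with subtrees shared.*

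*(b) On any finite tree test set $T$ closed under subtrees, the learner returns a transducer equal to $\tau$ on $D$. It asks at most $2k+1$ queries for each root symbol of arity $k$, and hence at most $2|D|$ queries in all.*

*(c) The learner runs in time polynomial in $|D|$, $|T|$ and $\ell=\max_{t\in T}|\tau(t)|$.*

The hypothesis on initial states is the one made in [6]. The time bound is stated there as "polynomial in $|D|$", with output lengths left implicit. The algorithm there also writes down $\tau(t)$ for every $t\in T$, so (c) is the same bound.

### Previous proofs

Every language over a finite alphabet has a finite test set [1, 2]. For context-free languages, Karhumäki, Plandowski and Rytter [3] proved an upper bound $O(|G|^6)$ and a lower bound $\Omega(|G|^3)$. Their main lemma says that a certain 15-word set $T_4$ is a test set for a 16-word language $L_4$. Plandowski [7] shortened its proof from ten pages to two by working in free groups.

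Mayer and Hamza [5, 6] obtained the bound $2|G|^3$, and $2|R|^3$ for linear grammars with rule set $R$. Their proof quotes two lemmas: the one on $T_4$, and a reduction to linear grammars. It then applies a minimal-counterexample argument to lexicographically ordered paths.

Mayer, Hamza and Kunčak [6] proved the learning theorem with $3|D|+|Q|$ queries. They use the shape of their test set to find four nearly identical queries. They rule these out by a case analysis on prefixes and commuting words, with four cases, the last of which has three subcases.

These are the simplest earlier proofs that I know of.

### What is new

- One action on the plane, with two short inductions, replaces both quoted lemmas and the minimal-counterexample argument.
- One identity, equation (5) below, replaces the whole case analysis for the query bound. The resulting bound depends only on the tree alphabet, and not on the automaton, the test set or the processing order.

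Several ingredients are borrowed. Encoding words by matrices is classical in this subject [2]. Seidl, Maneth and Kemper [9] read transducer outputs as numerals and iterate over affine spaces, a technique that goes back to Karr [4]. Saarela [8] applies linear algebra to word equations. Varying one child at a time comes from [3, 7]. Our test set has essentially the shape of the one in [5]: three free choices joined by fixed paths. The graph in the proof of Theorem 2(c) is a direct description of the product automaton of [6]. Everything we need is proved below.

## 2. Two morphisms act on a plane

Only finitely many output letters matter, so identify $\Gamma$ with the digits $1,\dots,b-1$. Let $\operatorname{val}(x)$ be the value of $x\in\Gamma^*$ in base $b$, and let $\lambda(x)=b^{|x|}$. No digit is zero, so $\operatorname{val}$ is injective. Also
$$\operatorname{val}(xy)=\operatorname{val}(x)\lambda(y)+\operatorname{val}(y).\tag{1}$$

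**Lemma 3.** *For any morphisms $f,g:\Sigma^*\to\Gamma^*$ there are a right action of $\Sigma^*$ on an affine plane $\Omega$ by affine bijections, and a point $o\in\Omega$, such that $f(w)=g(w)$ if and only if $o\cdot w=o$.*

*Proof.* Put
$$\Omega=\left\{\begin{pmatrix}\alpha&0\\ \beta&1\end{pmatrix}:\alpha,\beta\in\mathbb Q\right\},\qquad M(x)=\begin{pmatrix}\lambda(x)&0\\ \operatorname{val}(x)&1\end{pmatrix}.$$
The map $M$ is injective, and $M(xy)=M(x)M(y)$ by (1). The plane $\Omega$ is closed under products and contains every $M(x)$ and $M(x)^{-1}$. Therefore
$$p\cdot w=M(f(w))^{-1}\,p\,M(g(w))$$
defines an affine bijection of $\Omega$ for each $w$, and $p\cdot(uv)=(p\cdot u)\cdot v$. Take $o$ to be the identity matrix. ∎

For a nonempty set $Y$ of words, define
$$Z(Y)=\{p\in\Omega:\ p\cdot y=p\cdot y'\text{ for all }y,y'\in Y\}.$$
This is the solution set of a system of affine equations. So it is the plane, a line, a point or empty, and has dimension $2$, $1$, $0$ or $-1$ respectively. Enlarging $Y$ can only shrink $Z(Y)$.

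Words act bijectively, so $p\in Z(uYv)$ if and only if $p\cdot u\in Z(Y)$. Hence
$$\dim Z(uYv)=\dim Z(Y).\tag{2}$$

## 3. Proof of Theorem 1

Delete the nonterminals that derive no word, and the rules that mention them. If the start symbol $S$ is deleted, the language is empty and there is nothing to prove. Write $n=n(G)$.

A *tree of type $A$* is a derivation tree from $A$ to a terminal word, its *yield*. We write it as $r(t_1,\dots,t_k)$, where $r$ is the rule at the root and the children $t_i$ correspond to the nonterminals on its right side. Let $\mathcal T$ be the set of all these trees. For $X\subseteq\mathcal T$, let $X(A)$ be the set of trees of type $A$ in $X$.

### The construction

For each $A$, choose a *base tree* $m_A$ of type $A$ whose children are base trees. To do so, take the root rule of a tree of type $A$ of least height, and recurse.

A *step from $A$ to $B$* is a rule for $A$ with a hole in place of one occurrence of $B$, and base trees in place of the other nonterminals. Steps are the edges of a directed graph on the nonterminals.

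For each $B$, fix a breadth-first search tree of paths leading to $B$. If $A$ reaches $B$, composing the steps along its path gives a context $c_{AB}$. This context turns a tree $t$ of type $B$ into a tree $c_{AB}[t]$ of type $A$. We have $c_{BB}[t]=t$. For $A\ne B$, we have $c_{AB}[t]=e[c_{CB}[t]]$ for some step $e$ from $A$ to some $C$.

For a set $X$ containing the base trees, let $X^+$ consist of the trees whose children all lie in $X$, with at most one child not a base tree. Define
$$X_0=\{\text{base trees}\},\qquad X_{j+1}=\{c_{AB}[t]:\ A\text{ reaches }B,\ t\in X_j^+(B)\}.$$
**The test set is the set of yields of $X_3(S)$.**

These sets increase:
$$X_j\subseteq X_j^+\subseteq X_{j+1}.\tag{3}$$
The second inclusion is the case $A=B$ of the definition. The first holds for $j=0$ by the choice of base trees. If it holds for $j$, then $X_j\subseteq X_{j+1}$, and so $X_j^+\subseteq X_{j+1}^+$. Every tree of $X_{j+1}$ outside $X_j^+$ has the form $e[c_{CB}[t]]$ with $c_{CB}[t]\in X_{j+1}$, so it too lies in $X_{j+1}^+$.

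A tree in $X_j^+$ is either a rule without nonterminals or a step filled with a tree of $X_j$. There are at most $n$ such rules and steps together. Each tree of $X_j^+$ contributes at most one tree to $X_{j+1}(A)$. By induction,
$$|X_j(A)|\le n^j,\qquad |X_j^+|\le n^{j+1}.\tag{4}$$
In particular, $|X_3(S)|\le n^3$.

### Why it is a test set

Fix morphisms $f,g$ and the action of Lemma 3. A tree acts as its yield does.

**Lemma 4.** *Let $X_0\subseteq X\subseteq X^+$. If $Z(X^+(B))=Z(X(B))$ for every $B$ reachable from $A$, including $A$ itself, then $Z(X(A))=Z(\mathcal T(A))$.*

*Proof.* It suffices to prove the following by induction on $t$: if the type $B$ of $t$ is reachable from $A$, and $p\in Z(X(B))$, then $p\cdot t=p\cdot m_B$.

Let $t=r(t_1,\dots,t_k)$, where $r$ is $B\to v_0B_1v_1\cdots B_kv_k$. Put $m_i=m_{B_i}$ and $s=r(m_1,\dots,m_k)$. Let
$$p_i=p\cdot v_0m_1v_1\cdots m_{i-1}v_{i-1}$$
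be the point reached just before the $i$-th child when $s$ is read starting from $p$.

By hypothesis, all trees in $X^+(B)$ send $p$ to the same point. They include $m_B$, the tree $s$, and every tree obtained from $s$ by replacing its $i$-th child with some $x\in X(B_i)$. Compare the last two and cancel the common suffix, which acts bijectively. This gives $p_i\cdot x=p_i\cdot m_i$.

Thus $p_i\in Z(X(B_i))$, and by induction $p_i\cdot t_i=p_i\cdot m_i$ for every $i$. Reading $t$ from left to right therefore visits the same points $p_1,\dots,p_k$ as reading $s$, and $p\cdot t=p\cdot s=p\cdot m_B$. ∎

**Lemma 5.** *If $Z(X_j(A))\ne Z(\mathcal T(A))$, then $\dim Z(X_j(A))\le 2-j$.*

*Proof.* This is clear for $j=0$. Assume it for $j$ and all nonterminals, and suppose that $Z(X_{j+1}(A))\ne Z(\mathcal T(A))$. By (3), also $Z(X_j(A))\neq Z(\mathcal T(A))$. Lemma 4 then gives a nonterminal $B$, reachable from $A$, with
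$$Z(\mathcal T(B))\subseteq Z(X_j^+(B))\subsetneq Z(X_j(B)).$$
So the induction hypothesis applies to $B$. Since $X_{j+1}(A)$ contains $c_{AB}[X_j^+(B)]$, equation (2) gives
$$\dim Z(X_{j+1}(A))\le\dim Z(X_j^+(B))<\dim Z(X_j(B))\le 2-j.\qquad∎$$

It follows that $Z(X_3(S))=Z(\mathcal T(S))$. Otherwise the first set would be empty by Lemma 5, and yet would strictly contain the second.

Now suppose that $f$ and $g$ agree on the yields of $X_3(S)$. Every tree of $X_3(S)$, including $m_S$, then fixes $o$. Hence $o\in Z(X_3(S))=Z(\mathcal T(S))$, and $o\cdot t=o\cdot m_S=o$ for every tree $t$ of type $S$. By Lemma 3, $f$ and $g$ agree on the whole language. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### (a) The tree test set

For each symbol $a$ of arity $k$, introduce terminals $a_0,\dots,a_k$. As in [6], turn each transition $q\to a(q_1,\dots,q_k)$ into the rule $q\to a_0q_1a_1\cdots q_ka_k$. Add a start symbol $S$, with a rule $S\to q$ for every state $q$.

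The derivation trees whose type is a state are the runs of the automaton on the trees of $D$. A transducer defines a morphism $a_i\mapsto u_i$, which maps the yield of any run on $t$ to the output on $t$.

Apply Section 3 to this grammar. Each $c_{Sq}$ is the single step $S\to q$. By (3), the yields of $X_3(S)$ are therefore exactly those of $\bigcup_{q\in Q}X_2^+(q)$. Erasing the states from these runs thus gives a tree test set $T$.

The children of a tree in $X_2^+$ lie in $X_2\subseteq X_2^+$, so $T$ is closed under subtrees. The rules for $S$ play no part in building these runs, so (4), applied without those rules, gives $|T|\le|D|^3$. If each tree is stored as a label with pointers to its children, the construction takes polynomial time.

### (b) Correctness and number of queries

By induction over the processing order, the tuples of $\tau$ remain consistent and every recorded output is correct. By induction on subtrees, the returned transducer reproduces the recorded outputs. It therefore agrees with $\tau$ on $T$, and hence on $D$.

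Fix a symbol $a$ of arity $k$. For $u=(u_0,\dots,u_k)$ and $x=(x_1,\dots,x_k)$, repeated use of (1) gives
$$\begin{aligned}\operatorname{val}(u_0x_1u_1\cdots x_ku_k)={}&\sum_{i=0}^k\big[\operatorname{val}(u_i)\lambda(u_{i+1}\cdots u_k)\big]\,\big[\lambda(x_{i+1}\cdots x_k)\big]\\ &+\sum_{i=1}^k\big[\lambda(u_i\cdots u_k)\big]\,\big[\operatorname{val}(x_i)\lambda(x_{i+1}\cdots x_k)\big].\end{aligned}\tag{5}$$
In each term, the first bracket depends only on $u$ and the second only on $x$. So the right side is a scalar product $\langle\theta(u),\varphi(x)\rangle$ in $\mathbb Q^{2k+1}$.

Let $(x^h,y^h)$, for $h=1,\dots,H$, be the examples already recorded for $a$. Here $x^h$ is the tuple of outputs of the children and $y^h$ is the output of the tree. Suppose that the next tuple $x$ satisfies $\varphi(x)=\sum_h\gamma_h\varphi(x^h)$ for some rationals $\gamma_h$. Then every consistent $u$ satisfies
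$$\operatorname{val}(u_0x_1u_1\cdots x_ku_k)=\sum_h\gamma_h\operatorname{val}(y^h).$$
The right side does not depend on $u$, and $\operatorname{val}$ is injective. So all consistent tuples give the same word, and no query is asked.

The vectors $\varphi(x)$ of the queries with root $a$ are therefore linearly independent, and there are at most $2k+1$ of them. Each symbol occurs in a transition, so the total is at most $2|D|$.

### (c) Running time

We must be able to find a consistent tuple, and to decide whether all consistent tuples give the same word on a new $x$. If $H=0$, every tuple is consistent and the learner must ask. Otherwise all consistent tuples have the same known total length
$$K=|y^h|-|x_1^h\cdots x_k^h|\le\ell .$$

Put $x_{k+1}=x^h_{k+1}=\varepsilon$. Form a graph on the vertices $(i,d)$ with $0\le i\le k+1$ and $0\le d\le K$. Draw an edge labelled $w$ from $(i,d)$ to $(i+1,d+|w|)$ if, for every $h$, the word $wx_{i+1}^h$ occurs in $y^h$ at offset $d+|x_1^h\cdots x_i^h|$.

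The endpoints of an edge determine its label, so the graph can be built in polynomial time. Along a path from $(0,0)$ to $(k+1,K)$, these occurrences tile each $y^h$. Hence such paths spell exactly the consistent tuples, and a graph search finds one.

Delete the edges that lie on no such path. On the new input $x$, an edge labelled $w$ leaving $(i,d)$ writes $wx_{i+1}$ into the candidate output at offset $d+|x_1\cdots x_i|$. All candidates have the same length. So they all coincide if and only if no two remaining edges write different letters at the same position. This can be checked in polynomial time, which completes the proof of Theorem 2. ∎

## 5. Two remarks

Neither remark is needed for the theorems.

**Plandowski's lemma for word morphisms is a special case.** The language $L_4$ is generated from $A_4$ by the rules $A_i\to a_iA_{i-1}\bar a_i\mid b_iA_{i-1}\bar b_i$ for $1\le i\le4$, where $A_0$ stands for the empty word. Use the $a$-rules for all base trees and contexts. Then $X_3(A_4)$ consists of the derivations that use at most three $b$-rules, and their yields form exactly $T_4$.

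**One can also learn without building a test set.** The following variant runs in time polynomial in $|D|$ and the longest *oracle answer*. It never writes down an inferred output.

Use the grammar of Section 4(a) without $S$, and start with $X=X_0$. Ask for the outputs of all trees of $X^+$ not yet asked. For the action with $f=g=\tau$, the answers determine $Z(Y)$ for each nonempty $Y\subseteq X^+(q)$ by linear algebra. If some $t\in X^+(q)$ has $Z(X(q)\cup\{t\})\ne Z(X(q))$, add $t$ to $X$ and repeat. This preserves $X\subseteq X^+$.

Each $Z(X(q))$ contains $o$, so each $X(q)$ grows at most twice. A transition of arity $k$ thus contributes at most $2k+1$ trees to $X^+$, and there are at most $2|D|$ queries. On termination, $Z(X^+(q))=Z(X(q))$ for all $q$.

The sample $X^+$ is closed under subtrees, so Section 4(c) finds a transducer $\sigma$ that agrees with $\tau$ on it. The trees of $X^+$ act in the same way for the pair $(\tau,\sigma)$ as for $(\tau,\tau)$. Lemma 4 therefore applies to the pair $(\tau,\sigma)$ and shows that every tree fixes $o$. Hence $\sigma=\tau$ on $D$.
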